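\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\RR}{\mathbb{R}_{+}}
\newcommand{\Rev}{\text{\normalfont\textsc{Rev}}}
\newcommand{\BRev}{\text{\normalfont\textsc{BRev}}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\eqdef}{\triangleq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of the Menu-Size Bound\\for Revenue Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ items to an additive buyer whose item values are independent and possibly unbounded. Babaioff, Gonczarowski, and Nisan proved that $(\frac{\log n}{\varepsilon})^{O(n)}$ menu entries always suffice for a $(1-\varepsilon)$ fraction of the optimal revenue. Their proof rebuilds a near-optimal mechanism in several delicate stages.

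We give a short, self-contained proof that rounds the buyer instead. Every type is moved to a grid, and every large type is also moved onto a coordinate axis. After this rounding, one entry for each small grid point and two further entries per item are enough. The proof gives the slightly stronger bound $(17/\varepsilon)^{7n}$.
\end{abstract}

\section{Introduction}

A pricing scheme has to be described to the buyer before it can be used, so it matters how much revenue a short description can earn. For one item, a single posted price is optimal \citep{Myerson81}. For two independently valued items, an optimal seller may already need to list infinitely many lotteries \citep{DDT13}.

We consider a seller with $n$ items and one additive buyer, whose values are drawn independently from known distributions $F_1,\ldots,F_n$ on $\RR$. A mechanism is a menu. Each entry $(x;p)$ gives each item $i$ with probability $x_i$ for a total price $p$, and the buyer takes the entry she likes best. The number of entries, not counting the option to leave, is the \emph{menu size} of \citet{HN13}.

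\begin{definition}[$\Rev_C$; $\Rev$; $C(n,\varepsilon)$]
Write $\Rev_C(F)$ for the supremum of the expected revenue from $F$ over menus of size at most $C$, and put $\Rev(F)\eqdef\Rev_\infty(F)$. Let $C(n,\varepsilon)$ be the least $C$ such that $\Rev_C(F)\ge(1-\varepsilon)\Rev(F)$ for all product distributions $F$ on $\RR^n$.
\end{definition}

The main theorem of \citet*{BGN17} states that $C(n,\varepsilon)$ is finite and, in its quantitative version, that $C(n,\varepsilon)\le(\frac{\log n}{\varepsilon})^{O(n)}$. We give a simpler proof of both versions, in which the logarithm does not arise.

\begin{theorem}\label{main}
For every $n\ge1$ and $\varepsilon\in(0,1)$, we have $C(n,\varepsilon)\le(17/\varepsilon)^{7n}$.
\end{theorem}

As \citet{BGN17} point out, running a mechanism only requires the buyer to name an entry. Their communication bound therefore loses its $\log\log n$ term.

\begin{corollary}
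For every product distribution with finite optimal revenue, a $(1-\varepsilon)$ fraction of that revenue can be obtained with $O\bigl(n\log\frac{2}{\varepsilon}\bigr)$ bits of deterministic communication.
\end{corollary}

\subsection{Related Literature}

We know of two earlier routes to the theorem. The first is the original proof, which we compare with ours in Section~\ref{overview}. Two of its insights remain central here: a buyer with very high value essentially cares about one item, and the expensive entries for that item can be replaced by just two. The second route is due to \citet{KMSSW19}, who build on the original proof to reduce unbounded distributions to ``almost bounded'' ones, which can then be discretized. Their reduction does more than we attempt, as it is efficient and covers subadditive valuations. We have not seen the bound $(1/\varepsilon)^{O(n)}$ stated for general independent additive values, but their truncation level does not depend on $n$, and it may be obtainable from their work too. Our main contribution is the proof.

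Our tools also have precedents. Lemma~\ref{discount} is known. The discounting idea appears in \citet{BBHY08}, who attribute it to Nisan, and it is applied to coupled distributions by \citet{RW15} and \citet{KMSSW19}; our statement and proof follow \citet{HN25}. The first half of the proof of Lemma~\ref{axis} adapts the way \citet{CDW16} bound the tail contribution of non-favorite items. The telescoping sum in Lemma~\ref{trim} is the usual discrete form of the argument of \citet{Myerson81}. Everything that we use is proved below.

\section{Upper Bound on the Menu Size}

This section proves Theorem~\ref{main}. After an overview and definitions, Sections~\ref{discount-sec}--\ref{trim-sec} each prove one lemma, and Section~\ref{together} combines them.

\subsection{Proof Overview}\label{overview}

\paragraph{Comparison with Existing Techniques}
\citet{BGN17} first condition on at most one value being high, using a theorem of \citet{HN12} on the revenue from product distributions. They then rewrite the expensive entries so that each sells one item, shrink these entries by way of an auxiliary single-item mechanism, and round the prices and allocations of the cheap entries. Throughout, a buyer with one high value still values the other items, and each stage must keep her from moving to a much cheaper entry.

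We erase those other values at the outset. Large types then really are single-dimensional, and their incentives are checked by one inequality. We need no conditioning, no rewriting stage, and no rounding of allocations. Since the rounded types are discrete, the limiting arguments in the longest stage of the original proof also disappear.

\paragraph{Step 1: Types may be moved slightly}
Moving the buyer's type a small expected $\ell_1$ distance has little effect on $\Rev_C$, for any $C$. The moved type need not have independent coordinates.

\paragraph{Step 2: Move large types to the axes}
If the total value is large, set all values except the highest to zero. The highest value may have infinite expectation, but the expected value erased is small.

\paragraph{Step 3: Build a small menu for the rounded buyer}
Round all values down to a grid and take any menu. Keep the cheap entries chosen by grid points of moderate norm. The types that choose expensive entries form at most $n$ rays, and each ray needs two entries.

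\subsection{Preliminaries}

We write $\|\cdot\|$ for the $\ell_1$ norm and $\unit_i$ for the $i$th unit vector.

\begin{definition}[Menu; Type; Choice]
A \emph{menu} is a closed set $\mech\subseteq[0,1]^n\times\RR$ containing the \emph{null entry} $(0;0)$. Its \emph{size} is $|\mech|-1$. A \emph{type} $z\in\RR^n$ has utility $x\cdot z-p$ for the entry $(x;p)$. It \emph{chooses} a utility-maximizing entry, with ties going to the higher price, and pays the price of that entry.
\end{definition}

These conventions agree with those of \citet{BGN17}; see Appendix~\ref{notes}. A type $z$ never pays more than $\|z\|$, since the null entry is available. The tie-breaking rule also gives the following.
\begin{equation}\label{pays}
\parbox{0.82\textwidth}{If a type weakly prefers some entry of price $p$ to every cheaper entry of the menu, then it pays at least $p$.}
\end{equation}

\begin{definition}[$\BRev$]
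For a random type $v$, we write $\Rev_C(v)$ and $\Rev(v)$ for the revenues from its distribution, and set $\BRev(v)\eqdef\sup_{t>0}t\cdot\PP[\|v\|\ge t]$.
\end{definition}

This is the revenue from selling all items as one bundle, so $\BRev(v)\le\Rev_1(v)\le\Rev(v)$.

\subsection{Nearby Types Give Nearby Revenues}\label{discount-sec}

\begin{lemma}\label{discount}
Let $v,w$ be jointly distributed random types with $\EE\|v-w\|\le\delta<\infty$. For every $\eta\in(0,1)$ and every $C\le\infty$,
\[\Rev_C(w)\ge(1-\eta)\Rev_C(v)-\delta/\eta.\]
\end{lemma}

\begin{proof}
Given a menu $\mech$, multiply all prices by $1-\eta$ to get a menu $\mech'$ of the same size. Suppose that $v$ chooses $(x;p)$ from $\mech$ and $w$ chooses $(y;(1-\eta)q)$ from $\mech'$. Then
\[(x-y)\cdot v\ge p-q\qquad\text{and}\qquad(x-y)\cdot w\le(1-\eta)(p-q).\]
Subtracting gives $\eta(p-q)\le(x-y)\cdot(v-w)\le\|v-w\|$. So $w$ pays $(1-\eta)q\ge(1-\eta)p-\|v-w\|/\eta$. Take expectations, and then the supremum over $\mech$ of size at most~$C$.
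\end{proof}

\subsection{Moving Large Types to the Axes}\label{axis-sec}

The next lemma is the only place where independence is used.

\begin{lemma}\label{axis}
Let $v$ have independent coordinates and $\BRev(v)\le1$, and let $h\ge16$. Let $i^*$ be the first index of a largest coordinate of $v$. Set $\hat v\eqdef v$ if $\|v\|\le2h$, and $\hat v\eqdef v_{i^*}\unit_{i^*}$ otherwise. Then $\EE\|v-\hat v\|\le4/\sqrt h$.
\end{lemma}

\begin{proof}
Put $S_j\eqdef\|v\|-v_j$ and $Y_j\eqdef\min\{v_j/h,1\}$. If coordinate $j$ is erased, then $S_j\ge v_j$ and $S_j+v_j>2h$, so $S_j\ge\max\{v_j,h\}$. Now $S_j$ is independent of $v_j$, and $\PP[S_j\ge t]\le\PP[\|v\|\ge t]\le1/t$ for all $t>0$. Conditioning on $v_j$ in the $j$th term gives
\[
\EE\|v-\hat v\|\le\sum_j\EE\Bigl[v_j\cdot\ind{S_j\ge\max\{v_j,h\}}\Bigr]
\le\sum_j\EE\left[\frac{v_j}{\max\{v_j,h\}}\right]=\sum_j\EE Y_j.
\]
Call the last sum $\mu$. Since each $Y_j$ lies in $[0,1]$, we have pointwise
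\[
1-\prod_j(1-Y_j)\le\min\Bigl\{\frac{\|v\|}{h},1\Bigr\}\le\frac1{\sqrt h}+\ind{\|v\|\ge\sqrt h}.
\]
Taking expectations and using independence again,
\[
1-e^{-\mu}\le1-\prod_j(1-\EE Y_j)\le\frac2{\sqrt h}.
\]
As $-\ln(1-s)\le2s$ for $s\in[0,\frac12]$, it follows that $\mu\le4/\sqrt h$.
\end{proof}

\subsection{A Small Menu for the Rounded Buyer}\label{trim-sec}

\begin{lemma}\label{trim}
Let $\gamma,H,L>0$. Let $\Gamma$ be the set of points $z\in\{0,\gamma,2\gamma,\ldots\}^n$ that satisfy $\|z\|\le H$ or lie on a coordinate axis, and let $N$ be the number of $z\in\Gamma$ with $\|z\|\le L$. If a random type $w$ takes values in $\Gamma$ and $\BRev(w)\le1$, then
\[\Rev_{N+2n}(w)\ge\Rev(w)-H/L.\]
\end{lemma}

\begin{proof}
Fix a menu $\mech$, and let $(x(z);p(z))$ be the entry that $z\in\Gamma$ chooses from it. Call $z$ \emph{high} if $p(z)>H$, and \emph{low} otherwise.

\emph{The revenue from high types.}
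A high type has norm above $H$, so it lies on an axis. For each axis $i$ containing a high type, let $T_i\unit_i$ be the smallest such type, and put
\[
a_i\eqdef x_i(T_i\unit_i),\qquad b_i\eqdef p(T_i\unit_i)>H,\qquad R_i\eqdef\{t\unit_i\in\Gamma\mid t\ge T_i\}.
\]
For a multiple $s>T_i$ of $\gamma$, let $d_s\eqdef x_i(s\unit_i)-x_i((s-\gamma)\unit_i)$. Each of the types $s\unit_i$ and $(s-\gamma)\unit_i$ weakly prefers its own entry to the other's, so
\[(s-\gamma)\,d_s\le p(s\unit_i)-p((s-\gamma)\unit_i)\le s\,d_s.\]
Hence $d_s\ge0$, and payments are nondecreasing along $R_i$. The rays $R_i$ therefore partition the high types. Write $G_i(s)\eqdef\PP[w\in R_i\text{ and }w_i\ge s]$. Summing the payment increments, and using $\sum_s d_s\le1-a_i$, we get
\begin{equation}\label{ray}
\begin{split}
\EE\bigl[p(w)\cdot\ind{w\in R_i}\bigr]&\le b_i\,G_i(T_i)+\sum_{s>T_i}d_s\cdot s\,G_i(s)\\
&\le b_i\,G_i(T_i)+(1-a_i)\sup_{\tau\ge T_i}\tau\,G_i(\tau).
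\end{split}
\end{equation}

\emph{The new menu.}
Let $\mech_0\subseteq\mech$ consist of the null entry and the entries chosen by low types of norm at most $L$. For each ray $R_i$, pick any $\tau_i\ge T_i$ and add to $\mech_0$ the entries
\[f_i\eqdef(a_i\unit_i;\,b_i)\qquad\text{and}\qquad g_i\eqdef\bigl(\unit_i;\,b_i+(1-a_i)\tau_i\bigr).\]
The resulting menu $\mech'$ has size at most $N+2n$. All prices in $\mech_0$ are at most $H$, and all added prices exceed $H$. We compare $\mech'$ with $\mech$ on three kinds of types.
\begin{itemize}
\item
A low type of norm at most $L$ still has its old entry, and every cheaper entry of $\mech'$ was already in $\mech$. By \eqref{pays}, its payment does not fall.
\item
Low types of norm above $L$ contribute at most $H\cdot\PP[\|w\|>L]\le H/L$ to the revenue of $\mech$.
\item
Consider $t\unit_i\in R_i$. For every $(y;q)\in\mech_0$, the choice of $T_i\unit_i$ from $\mech$ gives
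\[T_i(a_i-y_i)\ge b_i-q>0,\qquad\text{and therefore}\qquad t(a_i-y_i)\ge b_i-q.\]
So $t\unit_i$ weakly prefers $f_i$ to every entry of $\mech_0$, including the null entry. It then also prefers $f_i$ to $f_j$ and $g_j$ for $j\ne i$, which give it negative utility. Its utility from $g_i$ minus its utility from $f_i$ is $(1-a_i)(t-\tau_i)$. By \eqref{pays}, it pays at least $b_i+(1-a_i)\tau_i\cdot\ind{t\ge\tau_i}$. Thus $R_i$ contributes at least
\[b_i\,G_i(T_i)+(1-a_i)\,\tau_i\,G_i(\tau_i)\]
to the revenue of $\mech'$.
\end{itemize}
Take the supremum over the $\tau_i$ and compare with \eqref{ray}. This shows that $\Rev_{N+2n}(w)\ge\EE[p(w)]-H/L$. Since $\mech$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Combining the Steps}\label{together}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $v\sim F_1\times\cdots\times F_n$. If $\BRev(v)=\infty$ then $\Rev_1(v)=\infty$, and if $\BRev(v)=0$ then $v=0$ almost surely. In both cases one entry suffices. Otherwise, rescale so that $\BRev(v)=1$, and hence $\Rev(v)\ge1$. Set
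\[
\eta\eqdef\varepsilon/13,\qquad\gamma\eqdef\eta^2/n,\qquad H\eqdef2\eta^{-4},\qquad L\eqdef H/\eta.
\]
Take $\hat v$ from Lemma~\ref{axis} with $h=H/2$, and obtain $w$ by rounding each coordinate of $\hat v$ down to a multiple of $\gamma$. Then
\[\EE\|v-w\|\le4\eta^2+n\gamma=5\eta^2.\]
Moreover, $w$ takes values in $\Gamma$, and $\BRev(w)\le1$ because $\|w\|\le\|v\|$. Let $C\eqdef N+2n$ with $N$ as in Lemma~\ref{trim}. Then
\begin{align*}
\Rev_C(v)&\ge(1-\eta)\Rev_C(w)-5\eta&&\text{by Lemma~\ref{discount},}\\
&\ge(1-\eta)\Rev(w)-6\eta&&\text{by Lemma~\ref{trim},}\\
&\ge(1-\eta)^2\Rev(v)-11\eta&&\text{by Lemma~\ref{discount},}\\
&\ge(1-\varepsilon)\Rev(v)&&\text{since $\Rev(v)\ge1$.}
\end{align*}

It remains to bound $C$. The number $N$ is at most the number of nonnegative integer vectors of length $n$ with sum at most $m\eqdef\lfloor L/\gamma\rfloor\le2n\eta^{-7}$. That number is $\binom{m+n}{n}\le\bigl(e(m+n)/n\bigr)^n$. Using $2n\le2^n$, we conclude that
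\[
C\le\bigl(e(2\eta^{-7}+1)+2\bigr)^n\le(6\eta^{-7})^n\le(17/\varepsilon)^{7n}.\qedhere
\]
\end{proof}

\appendix

\section{Technical Notes on Menus}\label{notes}

\paragraph{Closed menus}
The entries of a closed menu that give a type $z$ nonnegative utility form a nonempty compact set. So a utility maximizer of highest price exists. If $z_k\to z$, then the entries chosen by the $z_k$ are bounded, and each of their limit points maximizes the utility of $z$. The payment is therefore upper semicontinuous in the type, and in particular measurable.

Requiring closedness loses no revenue. Given an incentive-compatible, individually rational mechanism with outcomes in $[0,1]^n\times\RR$, take the closure of its set of outcomes and add the null entry. Each type's original outcome still maximizes its utility, so no payment falls. A finite menu size is unchanged.

\paragraph{Tie-breaking}
The pointwise inequality in the proof of Lemma~\ref{discount} holds for any choice of utility maximizers. Taking $w=v$ there shows that the discounted menu keeps a $(1-\eta)$ fraction of every payment, however ties are broken. Letting $\eta\to0$ shows that $\Rev_C$ and $\Rev$ do not depend on the tie-breaking rule.

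\end{document}
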